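\documentclass[11pt,oneside]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cCq}{\mathcal{C}^{(q)}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cFq}{\mathcal{F}^{(q)}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cNq}{\mathcal{N}^{(q)}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Jq}{J^{(q)}}
\newcommand{\Lq}{L^{(q)}}
\newcommand{\Rq}{R^{(q)}}
\newcommand{\Uopp}{U_{opp}}
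\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Surjectivity and the $q$-commutation relations]{Surjectivity of the canonical embedding of the Fock space representation of the $q$-commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kennedy and Nica found, for each $q\in(-1,1)$, an explicit unitary which conjugates the $C^*$-algebra of the Fock representation of the $q$-commutation relations into the extended Cuntz algebra. We prove that their embedding is onto when $|q|\le 3/5$. For every $q$, it is onto if and only if the Dykema--Nica embedding in the opposite direction is onto, which had been proved for $|q|\le 0.44$. In the type $\mathrm{III}_{1/d}$ representation of the Cuntz algebra, the strong closure of the range has finite index for every $q$, and is the whole factor for every $q$ outside a discrete subset of $(-1,1)$.
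\end{abstract}

\subjclass[2020]{Primary 46L05; Secondary 46L10, 46L37}
\maketitle

\section{Introduction}

The $q$-commutation relations interpolate between the canonical commutation and anticommutation relations. Their Fock representation was constructed by Bo\.zejko and Speicher \cite{BS1991}. This paper concerns two explicit unitaries which compare it with the representation at $q=0$.

Let $d\ge2$ be a fixed integer and put $\cH=\bC^d$. Write
\[
\cF=\oplus_{n\ge0}\cF_n,\qquad \cFq=\oplus_{n\ge0}\cFq_n\quad(-1<q<1)
\]
for the full and the $q$-deformed Fock spaces over $\cH$. Their left creation operators are denoted by $L_i$ and $\Lq_i$, so that
\[
(\Lq_i)^*\Lq_j=\delta_{ij}I+q\,\Lq_j(\Lq_i)^*,\qquad 1\le i,j\le d.
\]
The algebras to be compared are
\[
\cC:=C^*(L_1,\ldots,L_d),\qquad \cCq:=C^*(\Lq_1,\ldots,\Lq_d),
\]
the first of which is the extended Cuntz algebra.

J{\o}rgensen, Schmitt and Werner \cite{JSW1994} showed that they are isomorphic for $|q|<\sqrt2-1$. Dykema and Nica \cite{DN1993} constructed a canonical unitary $U:\cFq\to\cF$ with
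\begin{equation}\label{eqn:DN}
\cC\subseteq U\cCq U^*,\qquad -1<q<1,
\end{equation}
and proved equality for $|q|\le0.44$. Their numerical calculations indicate that the criterion they used stops applying between $0.455$ and $0.47$ (see \cite[Remark 5.4]{DN1993}). Kennedy and Nica obtained an inclusion in the other direction by reflecting $U$.

\begin{defn}[\cite{KN2011}]
Let $J$ and $\Jq$ be the unitaries on $\cF$ and $\cFq$ which reverse the order of tensors, and put $\Uopp:=JU\Jq$.
\end{defn}

The main theorem of \cite{KN2011} is the inclusion
\begin{equation}\label{eqn:KN}
\Uopp\cCq\Uopp^*\subseteq\cC,\qquad -1<q<1.
\end{equation}
Remark 4.5 of that paper raises the question of equality in (\ref{eqn:DN}) for all $q$. Kuzmin \cite{K2023} later used classification theory to prove that $\cCq\cong\cC$ for all $q\in(-1,1)$. An abstract isomorphism does not determine the range of either embedding, since $\cC$ contains many proper copies of itself. Our main result determines both ranges on an interval well beyond that of \cite{DN1993}.

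\begin{thm}\label{thm:main}
If $|q|\le3/5$, then
\[
\Uopp\cCq\Uopp^*=\cC=U\cCq U^*.
\]
\end{thm}

The proof rests on a criterion which holds for every $q$.

\begin{thm}\label{thm:criterion}
For $q\in(-1,1)$, the following are equivalent.
\begin{enumerate}
\item $\Uopp\cCq\Uopp^*=\cC$.
\item $U\cCq U^*=\cC$.
\item The commutators $[U\Lq_iU^*,R_j^*]$ are compact, where $R_1,\ldots,R_d$ are the right creation operators on $\cF$.
\item The norms of the restrictions of these commutators to $\cF_n$ decay exponentially in $n$.
\end{enumerate}
The set of $q$ for which these conditions hold is open.
\end{thm}

In particular, the summability of these norms, proposed in \cite[Remark 4.5]{KN2011} as a route to (2), is also necessary for (2).

For the remaining values of $q$ we study the ranges in a weaker topology. Let $\varphi$ be the canonical state on $\cC$, given on words by $\varphi(L_\mu L_\nu^*)=\delta_{\mu\nu}d^{-|\mu|}$. Let $\pi$ be its GNS representation, so that $\cN:=\pi(\cC)''$ is the injective factor of type $\mathrm{III}_{1/d}$. Let $\cNq$ be the von Neumann algebra generated by $\cCq$ in the GNS representation of $\varphi^{(q)}:=\varphi\circ\Ad\Uopp$.

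\begin{thm}\label{thm:dense}
Put $\cP^{(q)}:=\pi(\Uopp\cCq\Uopp^*)''\subseteq\cN$.
\begin{enumerate}
\item For every $q\in(-1,1)$, the inclusion $\cP^{(q)}\subseteq\cN$ has finite index, in the sense that $\cN$ is a finitely generated right $\cP^{(q)}$-module.
\item There is a set $E\subseteq\{q:3/5<|q|<1\}$, with no accumulation point in $(-1,1)$, such that $\cP^{(q)}=\cN$ for all $q\in(-1,1)\setminus E$. For these $q$, the embeddings $\Ad\Uopp$ and $\Ad U^*$ induce $*$-isomorphisms $\cNq\to\cN$ and $\cN\to\cNq$.
\end{enumerate}
\end{thm}

We do not settle whether Theorem \ref{thm:main} holds on all of $(-1,1)$, nor whether $E$ is empty.

As in \cite{JSW1994} and \cite{DN1993}, Theorem \ref{thm:main} comes down to the convergence of a square root iteration. Those papers show that the iteration contracts the operator norm. We use instead the hyperbolic metric of the operator unit ball, in which the quadratic part of the iteration does not expand distances. Theorem \ref{thm:criterion} and the second part of Theorem \ref{thm:dense} come from a linear transfer operator attached to the recursive definition of $U$.

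Section 2 collects background and a uniform estimate for the deformed inner product. Theorem \ref{thm:criterion} is proved in Section 3, Theorem \ref{thm:main} in Section 4, and Theorem \ref{thm:dense} in Section 5.

\section{Review of background}

We write $p=|q|$ throughout. The letter $C$ denotes a constant which may change from line to line. It is independent of the lengths of the tensors involved, and can be chosen locally uniformly in $q$. For an operator $X$ between finite-dimensional Hilbert spaces, $\|X\|_\infty=\|X\|$ is the operator norm and $\|X\|_2=\tr(X^*X)^{1/2}$, where $\tr$ is always the \emph{normalized} trace. The index $s$ stands for either $2$ or $\infty$.

\subsection{The deformed Fock space}

Both $\cF_n$ and $\cFq_n$ have underlying vector space $\cH^{\otimes n}$, whose identity operator we denote by $I_n$. Let $c_k$ be the permutation of tensor factors which moves the factor in position $k+1$ to the front. Thus $c_0=I$, and $F:=c_1$ flips the first two factors. The positive operator $M=\sum_i\Lq_i(\Lq_i)^*$ is block-diagonal, with $M_0=0$ and
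\begin{equation}\label{eqn:M}
M_n=M_n(q)=\sum_{k=0}^{n-1}q^kc_k\quad\text{on }\cFq_n.
\end{equation}
The deformed inner product is $\langle\Gamma_n\,\cdot\,,\cdot\,\rangle$, where $\Gamma_0=1$ and
\begin{equation}\label{eqn:Gram}
\Gamma_n=(I\otimes\Gamma_{n-1})M_n
\end{equation}
(see \cite[Lemma 3.1]{DN1993}). Let $\alpha(q)$ be the infimum of all eigenvalues of the $M_n$ with $n\ge1$. By \cite[Lemma 4.1]{DN1993},
\begin{equation}\label{eqn:spectrum}
\alpha(q)\ge\frac1{1-p}\prod_{k\ge1}\frac{1-p^k}{1+p^k}>0,\qquad \|M\|\le\frac1{1-p}.
\end{equation}

Let $\cC_R=J\cC J$ and $\cCq_R=\Jq\cCq\Jq$ be the algebras generated by the right creation operators $R_j$ and $\Rq_j$. Left and right creation operators commute, and
\begin{equation}\label{eqn:commutator}
[(\Lq_i)^*,\Rq_j]\big|_{\cFq_n}=\delta_{ij}q^nI_n
\end{equation}
by \cite[Lemma 3.1]{S2004}. So $\cCq$ and $\cCq_R$ commute modulo the compact operators, as do $\cC$ and $\cC_R$.

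\subsection{The Dykema--Nica unitary}

The unitary $U=\oplus_nU_n$ is defined by $U_0=1$ and $U_n=(I\otimes U_{n-1})M_n^{1/2}$. In particular $U_1=I$, and
\begin{equation}\label{eqn:unitary}
M_n^{1/2}:\cFq_n\to\cH\otimes\cFq_{n-1}\quad\text{is unitary for }n\ge1.
\end{equation}
Put $\rho=\oplus_n\rho_n:=UM^{1/2}U^*$. By \cite[(3.2), (3.5) and (5.5)]{DN1993}, we have
\begin{gather}
U\Lq_iU^*=\rho L_i,\qquad U_n=\rho_n(I\otimes U_{n-1}),\label{eqn:rho}\\
\rho_{n+1}^2=I+q\,(I\otimes\rho_n)F(I\otimes\rho_n),\label{eqn:iteration}
\end{gather}
for $n\ge1$. We will be concerned with the decay of the self-adjoint operators
\[
\Delta_n=\Delta_n(q):=\rho_{n+1}-\rho_n\otimes I\in B(\cF_{n+1}),\qquad n\ge0.
\]
Note also that $\Uopp\cCq\Uopp^*=J(U\cCq_RU^*)J$. Hence (\ref{eqn:KN}) says that $U\cCq_RU^*\subseteq\cC_R$, and equality in one inclusion is equivalent to equality in the other.

\subsection{Cutting tensors}

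Given two families of Hilbert spaces with the same underlying vector spaces, we write $\asymp$ if the identity maps in both directions have norm at most $C$. From (\ref{eqn:spectrum}), (\ref{eqn:unitary}) and the unitarity of $\Jq$ we get
\begin{equation}\label{eqn:one-letter}
\cH\otimes\cFq_{n-1}\asymp\cFq_n\asymp\cFq_{n-1}\otimes\cH.
\end{equation}
Since $c_k$ is unitary from $\cFq_k\otimes\cH$ to $\cH\otimes\cFq_k$, it follows that
\begin{equation}\label{eqn:cycle}
\|c_k\|_{B(\cFq_{k+1})}\le C.
\end{equation}

We need (\ref{eqn:one-letter}) for a cut at an arbitrary position. One of the two inequalities is due to Bo\.zejko \cite{B1999}, and a related uniform bound is used in \cite{K2023}.

\begin{lem}\label{lem:cut}
We have $\cFq_{k+n}\asymp\cFq_k\otimes\cFq_n$, uniformly in $k$ and $n$.
\end{lem}

\begin{proof}
We may assume $n\ge1$. The operator $Q_{k,n}=(\Gamma_k\otimes\Gamma_n)^{-1}\Gamma_{k+n}$ is positive on $\cFq_k\otimes\cFq_n$, and it represents the inner product of $\cFq_{k+n}$. We must bound its smallest eigenvalue $a_{k,n}$ from below and its largest eigenvalue $b_{k,n}$ from above.

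By (\ref{eqn:M}), $M_{k+1+n}=\Lambda+G$, where
\[
\Lambda=M_{k+1}\otimes I_n,\qquad G=q^{k+1}c_{k+1}(I_{k+1}\otimes M_n).
\]
By (\ref{eqn:Gram}), $Q_{k+1,n}=\Lambda^{-1}(I\otimes Q_{k,n})(\Lambda+G)$. This operator is similar to
\[
(I\otimes Q_{k,n})(I+G\Lambda^{-1}).
\]
We estimate the latter on $\cH\otimes\cFq_k\otimes\cFq_n$. Three applications of (\ref{eqn:one-letter}) show that this space is $\asymp\cFq_{k+2}\otimes\cFq_{n-1}$. So (\ref{eqn:spectrum}) and (\ref{eqn:cycle}) give $\|G\Lambda^{-1}\|\le Cp^{k+1}$. Choose $k_0$ with $Cp^{k_0+1}\le1/2$. Bounding spectral radii by norms, we obtain
\[
a_{k+1,n}\ge(1-Cp^{k+1})a_{k,n},\qquad b_{k+1,n}\le(1+Cp^{k+1})b_{k,n}\qquad(k\ge k_0).
\]
As $\sum p^k<\infty$, it remains to treat $k\le k_0$. In that range, repeated use of (\ref{eqn:one-letter}) gives $\cFq_{k+n}\asymp\cF_k\otimes\cFq_n\asymp\cFq_k\otimes\cFq_n$.
\end{proof}

\begin{cor}\label{cor:cut}
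Let $\cK$ be a finite-dimensional Hilbert space. The following estimates hold on the deformed spaces, with $C$ independent of $\cK$.
\begin{enumerate}
\item For $X:\cK\otimes\cFq_k\to\cK\otimes\cFq_l$, the operator $X\otimes I_n$ from $\cK\otimes\cFq_{k+n}$ to $\cK\otimes\cFq_{l+n}$ satisfies $\|X\otimes I_n\|_s\le C\|X\|_s$. When $\cK=\bC$, also $\|I_n\otimes X\|_s\le C\|X\|_s$.
\item $\|M_{k+1}^{\pm1/2}-M_k^{\pm1/2}\otimes I\|\le Cp^k$ for $k\ge1$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate from Lemma \ref{lem:cut}. For (2), take a contour in the open right half-plane which surrounds $[\alpha(q),(1-p)^{-1}]$. The resolvents of $M_{k+1}$ are uniformly bounded on it, and by (1) so are those of $M_k\otimes I$. Since $M_{k+1}-M_k\otimes I=q^kc_k$, the estimate follows from (\ref{eqn:cycle}), the resolvent identity and Cauchy's formula.
\end{proof}

\begin{defn}
For $X:\cFq_k\to\cFq_l$, let $X^L$ and $X^R$ be the operators on $\cFq$ which vanish on $\cFq_j$ for $j<k$, and which act on $\cFq_{k+n}$ as $X\otimes I_n$ and $I_n\otimes X$ respectively.
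\end{defn}

We have
\begin{equation}\label{eqn:local}
X^L\in\cCq,\qquad X^R\in\cCq_R.
\end{equation}
Indeed, let $P_0$ be the vacuum projection. The operator $A_j=(\Lq_j)^*(P_0+M)^{-1}$ lies in $\cCq$ by (\ref{eqn:spectrum}). It acts on tensors as the undeformed annihilation operator (see the proof of \cite[Lemma 4.3]{KN2011}). So $X^L$ is a linear combination of products $\Lq_{i_1}\cdots\Lq_{i_l}A_{j_k}\cdots A_{j_1}$. The claim about $X^R$ follows on conjugating by $\Jq$. We use the same notation on $\cF$, which is the case $q=0$.

\section{A surjectivity criterion}

In this section we prove Theorem \ref{thm:criterion}. We begin by showing that the $\Delta_n$ control both embeddings. For an operator $X$ on $\cF$, put $\|X\|_{s,\sup}=\sup_n\|X|_{\cF_n}\|_s$. When $X$ is homogeneous for the grading, $\|X\|_{\infty,\sup}$ is its operator norm. The telescoping device in the next proof comes from \cite[Section 5]{DN1993} and \cite[Section 3]{KN2011}.

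\begin{prop}\label{prop:approx}
Suppose that $\sum_n\|\Delta_n\|_s<\infty$. Then, with respect to $\|\cdot\|_{s,\sup}$, the operator $\rho$ is a limit of elements of degree $0$ in $\cC$, and each $R_j$ is a limit of elements of degree $1$ in $U\cCq_RU^*$.
\end{prop}

\begin{proof}
On each $\cF_k$ we have the finite telescoping sum $\rho=\sum_{n\ge0}\Delta_n^L$. Since $\Delta_n^L\in\cC$ and $\|\Delta_n^L\|_{s,\sup}=\|\Delta_n\|_s$, the first claim follows.

For the second, let $V_n:\cFq_n\to\cFq_{n+1}$ be the blocks of $U^*R_jU$. Put $Z_0=V_0$ and $Z_n=V_n-I\otimes V_{n-1}$. Then $U^*R_jU=\sum_{n\ge0}Z_n^R$ on each $\cFq_k$. For $n\ge1$, Equation (\ref{eqn:rho}) gives
\[
U_{n+1}Z_nU_n^*=R_j-\rho_{n+1}R_j\rho_n^{-1}=-\Delta_nR_j\rho_n^{-1}\quad\text{on }\cF_n.
\]
By (\ref{eqn:spectrum}) and Corollary \ref{cor:cut}, $\|UZ_n^RU^*\|_{s,\sup}\le C\|\Delta_n\|_s$. Now use (\ref{eqn:local}).
\end{proof}

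To see that decay of $\|\Delta_n\|$ is automatically exponential, we describe conjugation by $U$ as the iteration of a linear map. Similar maps are used by Conti and Szyma\'nski \cite{CS2011} to test localized endomorphisms of Cuntz algebras for invertibility. The passage from decay to exponential decay parallels the theory of forgetful channels of Kretschmann and Werner \cite{KW2005}.

Fix $\beta>1$ with $\beta p<1$. From now on, constants may depend on $\beta$.

\begin{defn}
Let $\cK$ be a finite-dimensional Hilbert space. A \emph{$\cK$-sequence} is a sequence $x=(x_k)_{k\ge0}$ with $x_k\in B(\cK\otimes\cFq_k)$. We put
\[
\partial_kx=x_k-x_{k-1}\otimes I\quad(k\ge1),\qquad
|x|_s=\Bigl(\sum_{k\ge1}\beta^{2k}\|\partial_kx\|_s^2\Bigr)^{1/2}.
\]
We call $x$ \emph{constant} if all its increments $\partial_kx$ vanish, and \emph{scalar} if $\cK=\bC$. The \emph{transfer} of $x$ is the $(\cK\otimes\cH)$-sequence $Tx$ given by
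\[
(Tx)_k=M_{k+1}^{1/2}\,x_{k+1}\,M_{k+1}^{-1/2}\in B(\cK\otimes\cH\otimes\cFq_k).
\]
Here and below, the identity operator of $\cK$ is suppressed.
\end{defn}

The map $T$ is linear and takes constant sequences to constant sequences. By (\ref{eqn:unitary}), $\|(Tx)_k\|_s=\|x_{k+1}\|_s$. Write $\widetilde x_n=U_nx_nU_n^*$. The definition of $U$ gives
\begin{equation}\label{eqn:T-and-U}
(I_n\otimes U_k)(T^nx)_k(I_n\otimes U_k)^*=\widetilde x_{n+k},\qquad
\partial_1T^nx=\widetilde x_{n+1}-\widetilde x_n\otimes I.
\end{equation}

The next estimate is of the type introduced by Ionescu Tulcea and Marinescu \cite{IM1950}. Its constants do not depend on $\cK$.

\begin{lem}\label{lem:transfer}
Let $x$ be a $\cK$-sequence with $|x|_s<\infty$. For $k\ge1$ and $n\ge0$,
\begin{equation}\label{eqn:transfer}
\|\partial_kT^nx\|_s\le\|\partial_{k+n}x\|_s+Cp^k\sum_{j\ge1}\|\partial_jx\|_s.
\end{equation}
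Consequently $|T^nx|_s\le C|x|_s$. If $\partial_jx=0$ for $j\le l$, then $|T^nx|_s\le C\beta^{-l}|x|_s$ for all $n\ge l$.
\end{lem}

\begin{proof}
After subtracting a constant sequence, we may assume $x_0=0$. Then $x_k=\sum_{j\le k}\partial_jx\otimes I_{k-j}$, so Corollary \ref{cor:cut} gives
\[
b:=\sup_k\|x_k\|_s\le C\sum_j\|\partial_jx\|_s.
\]
For any sequence $y$ and any $k\ge1$,
\begin{align*}
\partial_kTy={}&M_{k+1}^{1/2}(\partial_{k+1}y)M_{k+1}^{-1/2}\\
&+\bigl[M_{k+1}^{1/2}(y_k\otimes I)M_{k+1}^{-1/2}-(M_k^{1/2}y_kM_k^{-1/2})\otimes I\bigr].
\end{align*}
By (\ref{eqn:unitary}), the first term has norm exactly $\|\partial_{k+1}y\|_s$. By Corollary \ref{cor:cut} and (\ref{eqn:one-letter}), the bracket has norm at most $Cp^k\|y_k\|_s$. Apply this in turn to $y=T^{n-1}x,\ldots,Tx,x$. All terms of these sequences have norm at most $b$, so
\[
\|\partial_kT^nx\|_s\le\|\partial_{k+n}x\|_s+Cb\,(p^k+p^{k+1}+\cdots).
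\]
This proves (\ref{eqn:transfer}). Since $\beta p<1$, it follows that
\[
|T^nx|_s\le\beta^{-n}|x|_s+C\sum_j\|\partial_jx\|_s.
\]
Finally, $\sum_{j>l}\|\partial_jx\|_s\le C\beta^{-l}|x|_s$ for $l\ge0$, by the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{prop:exponential}
Suppose that $\|\Delta_n(q)\|\to0$. Then $\|\Delta_n(q')\|$ decays exponentially for every $q'$ in a neighbourhood of $q$.
\end{prop}

\begin{proof}
A block-diagonal operator $X$ on $\cF$ satisfies
\[
[X,R_j]\big|_{\cF_n}=(X_{n+1}-X_n\otimes I)R_j.
\]
So it commutes with all the $R_j$ modulo compact operators if and only if $\|X_{n+1}-X_n\otimes I\|\to0$. By hypothesis, $\rho$ has this property. Since $U\cCq U^*\subseteq C^*(\rho,\cC)$, every block-diagonal element of $U\cCq U^*$ has it too.

Let $e$ be one of the standard matrix units on $\cH^{\otimes j}$, where $j\ge1$. Regard $x=e^L\in\cCq$ as a scalar sequence. Its only non-zero increment is $\partial_jx=e$. By the preceding paragraph, $\|\widetilde x_{n+k}-\widetilde x_n\otimes I_k\|\to0$ as $n\to\infty$, for each fixed $k$. By (\ref{eqn:T-and-U}), this says that $\|(T^nx)_k-\widetilde x_n\otimes I_k\|\to0$. Hence $\|\partial_kT^nx\|\to0$ for each $k$, and (\ref{eqn:transfer}) with dominated convergence gives
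\begin{equation}\label{eqn:units}
|T^ne^L|_\infty\to0.
\end{equation}

Now let $x$ be any $\cK$-sequence with $|x|_\infty<\infty$, and let $l\ge1$. Expanding its first $l$ increments in matrix units, we can write, up to a constant sequence,
\[
x=\sum_ey_e\otimes e^L+x'.
\]
Here $e$ runs over the matrix units of lengths $1,\ldots,l$. The coefficients $y_e\in B(\cK)$ satisfy $\|y_e\|\le C_l|x|_\infty$, where $C_l$ is independent of $\cK$ and locally uniform in $q$. The first $l$ increments of $x'$ vanish, and $|x'|_\infty\le|x|_\infty$. For $n\ge l$, Lemma \ref{lem:transfer} gives
\[
|T^nx|_\infty\le\kappa|x|_\infty,\qquad \kappa:=C\beta^{-l}+C_l\sum_e|T^ne^L|_\infty.
\]
By (\ref{eqn:units}), we can choose first $l$ and then $n$ so that $\kappa<1$.

Keep $\beta$, $l$, $n$ and the constants fixed, and let the deformation parameter vary. Each $\|\partial_kT^ne^L\|$ is a continuous function of the parameter. By (\ref{eqn:transfer}), the series defining $|T^ne^L|_\infty$ converges locally uniformly. So $\kappa<1$ still holds for all $q'$ near $q$.

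For such $q'$, the estimate is valid for every $\cK$ and can therefore be iterated. Together with Lemma \ref{lem:transfer}, it shows that $|T^mx|_\infty$ decays exponentially in $m$ whenever $|x|_\infty<\infty$. By Corollary \ref{cor:cut}, this applies to $x=(M_k^{1/2})_{k\ge0}$. For this sequence, (\ref{eqn:T-and-U}) gives $\partial_1T^mx=\Delta_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By (\ref{eqn:rho}),
\[
[U\Lq_iU^*,R_j^*]\big|_{\cF_n}=-R_j^*\Delta_nL_i.
\]
As $\sum_iL_iL_i^*=\sum_jR_jR_j^*=I$ on $\cF_{n+1}$, condition (3) says that $\|\Delta_n\|\to0$, and (4) says that this convergence is exponential. Proposition \ref{prop:exponential} shows that (3) implies (4), and that (4) is an open condition.

If (4) holds, Proposition \ref{prop:approx} with $s=\infty$ gives $\rho\in\cC$ and $R_j\in U\cCq_RU^*$. Together with (\ref{eqn:rho}), (\ref{eqn:DN}) and (\ref{eqn:KN}), this proves (1) and (2).

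Finally, (1) gives $R_j\in U\cCq_RU^*$, while (2) gives $U\Lq_iU^*\in\cC$. In either case (3) follows, because the left and right algebras commute modulo the compact operators.
\end{proof}

\section{Surjectivity of the embedding}

We now show that $\|\Delta_n\|$ decays for $|q|\le3/5$. The hypothesis in \cite[Proposition 5.2]{DN1993} is essentially $(1-p)\alpha(q)>p^2$, and we replace $p$ on the right by $2p-1$. The key estimate (\ref{eqn:Pick}) is an infinitesimal Schwarz--Pick inequality for the map $Y\mapsto YFY$, which we verify directly. Invariant metrics were applied to a different quadratic operator equation by Helton, Rashidi Far and Speicher \cite{HRS2007}.

\begin{prop}\label{prop:contraction}
If $\sqrt{(1-p)\alpha(q)}>2p-1$, then $\|\Delta_n\|$ decays exponentially.
\end{prop}

\begin{proof}
For $q=0$ we have $\Delta_n=0$ when $n\ge1$, so assume $p>0$. Put $r_0=\sqrt{(1-p)\alpha(q)}$. Let $t\in(0,1)$ be a number to be chosen below. For $n\ge1$, define operators on $\cF_{n+1}\oplus\cF_{n+1}$ by
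\[
X_n=t\sqrt{1-p}\begin{bmatrix}\rho_{n+1}&0\\0&\rho_n\otimes I\end{bmatrix},\qquad
\Sigma=\begin{bmatrix}0&I\\I&0\end{bmatrix}.
\]
By (\ref{eqn:spectrum}), the spectrum of $X_n$ lies in $[tr_0,t]$. The derivation $\delta(A)=i[A,\Sigma]$ preserves self-adjointness. Let $\gamma_n\ge0$ be the least number such that
\[
\pm\delta(X_n)\le\gamma_n(I-X_n^2).
\]
It is finite because $t<1$. Also $t\sqrt{1-p}\,\|\Delta_n\|=\|\delta(X_n)\|\le\gamma_n$. So it suffices to prove $\gamma_{n+1}\le\kappa\gamma_n$ for some $\kappa<1$ independent of $n$.

Identify $\cF_{n+2}\oplus\cF_{n+2}$ with $\cH\otimes(\cF_{n+1}\oplus\cF_{n+1})$, and let $F$ act on both summands. Put $X=X_{n+1}$, $Y=I\otimes X_n$ and $N=YFY$. Then (\ref{eqn:iteration}) gives
\begin{equation}\label{eqn:scaled}
X^2=t^2(1-p)I+qN.
\end{equation}
Write $D=\delta(Y)$, $W=I-Y^2$ and $B=FY$, so that $\pm D\le\gamma_nW$. Since $\delta(F)=0$,
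\[
\delta(N)=DB+B^*D=\tfrac12\bigl((I+B)^*D(I+B)-(I-B)^*D(I-B)\bigr).
\]
It follows that
\begin{equation}\label{eqn:Pick}
\pm\delta(N)\le\gamma_n(W+B^*WB)=\gamma_n(I-N^2).
\end{equation}

Applying $\delta$ to (\ref{eqn:scaled}) gives $X\delta(X)+\delta(X)X=q\,\delta(N)$. As $X$ is positive and invertible, we obtain
\[
\delta(X)=q\int_0^\infty e^{-uX}\delta(N)e^{-uX}\,du.
\]
By (\ref{eqn:scaled}), $N$ is a function of $X$. So (\ref{eqn:Pick}) yields
\[
\pm\delta(X)\le\gamma_n\,p\,(I-N^2)(2X)^{-1}.
\]
At a point $tr$ of the spectrum of $X$, the value of $N$ is $t^2(r^2-1+p)/q$. We may therefore take
\[
\kappa=\max_{r_0\le r\le1}\frac{p^2-t^4(r^2-1+p)^2}{2ptr(1-t^2r^2)}.
\]

It remains to choose $t$ so that the function
\[
g_t(r)=2ptr(1-t^2r^2)-p^2+t^4(r^2-1+p)^2
\]
is strictly positive on $[r_0,1]$. Direct calculation gives
\begin{align*}
g_1(r)&=(1-r^2)(1-r)(r+1-2p),\\
g_t(r)-t^4g_1(r)&=2pr(1-r^2)(t^3-t^4)+p(1-t^2)\bigl(2tr-p(1+t^2)\bigr)\\
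&\ge2p(1-t^2)(tr-p).
\end{align*}
Since $r_0>2p-1$, we have $g_1>0$ on $[r_0,1)$ and $g_1(1)=0$. On the part of $[r_0,1]$ where $r\ge(1+p)/2$, the last inequality gives $g_t>0$ as soon as $t>2p/(1+p)$. On the part where $r\le(1+p)/2$, the function $g_1$ has a positive lower bound, and $g_t\to g_1$ uniformly as $t\to1$. So every $t$ sufficiently close to $1$ will do.
\end{proof}

The lower bound in (\ref{eqn:spectrum}) is slightly too weak at $p=3/5$. We refine its proof by treating tensors of length three separately.

\begin{lem}\label{lem:alpha}
If $p\le3/5$, then $\alpha(q)\ge0.11$.
\end{lem}

\begin{proof}
Let $\sigma_n$ be the smallest singular value of $M_n$ on the \emph{undeformed} space $\cF_n$, where the $c_k$ are unitary. Every eigenvalue of $M_n$ is positive, and so is at least $\sigma_n$. Clearly $\sigma_1=1$ and $\sigma_2\ge1-p\ge0.4$.

Since $c_2^3=I$, the operator $I+q^2c_2$ is normal with eigenvalues of modulus at least $\sqrt{1-p^2+p^4}$. Hence
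\[
\sigma_3\ge\sqrt{1-p^2+p^4}-p\ge\sqrt{0.7696}-0.6>0.277.
\]
For larger $n$ we use the identity \cite[(4.3)]{DN1993}, which is modelled on Zagier's factorization \cite{Z1992}:
\[
M_n(I-q^{n-1}c_{n-1})=\bigl(I-q^n(I\otimes c_{n-2})\bigr)(M_{n-1}\otimes I).
\]
It gives $\sigma_n\ge\sigma_{n-1}(1-p^n)/(1+p^{n-1})$. For $p\le3/5$, the factors for $n=4$ and $n=5$ exceed $0.715$ and $0.816$ respectively, and
\[
\prod_{n\ge6}\frac{1-p^n}{1+p^{n-1}}\ge1-\sum_{n\ge6}(p^n+p^{n-1})=1-\frac{p^5(1+p)}{1-p}>0.688.
\]
Thus $\sigma_n>0.277\cdot0.715\cdot0.816\cdot0.688>0.11$ for all $n\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p\le3/5$, Lemma \ref{lem:alpha} gives
\[
\sqrt{(1-p)\alpha(q)}\ge\sqrt{0.044}>0.2\ge2p-1.
\]
By Proposition \ref{prop:contraction}, condition (4) of Theorem \ref{thm:criterion} holds. Hence so do conditions (1) and (2).
\end{proof}

\section{An application to the associated von Neumann algebras}

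In this section we prove Theorem \ref{thm:dense}. The value $\varphi(X)$ is the limit of the normalized traces of the compressions of $X$ to $\cF_n$, as one checks on the operators $L_\mu L_\nu^*$. In particular,
\begin{equation}\label{eqn:state}
\varphi(X^*X)\le\|X\|_{2,\sup}^2.
\end{equation}
Both $U$ and $\Uopp$ preserve the grading. So $\varphi^{(q)}$ is given by the same limit on $\cFq$, and both embeddings preserve the states and the gauge actions.

The state $\varphi$ is a KMS state for the gauge action \cite{OP1978}, and therefore so is $\varphi^{(q)}$. Their normal extensions to $\cN$ and $\cNq$ are thus faithful, and their modular groups are rescalings of the gauge actions. By Takesaki's theorem \cite{T1972}, every globally gauge-invariant von Neumann subalgebra of $\cN$ or $\cNq$ is the range of a normal state-preserving conditional expectation.

\subsection{Finite index}

Localized endomorphisms of Cuntz algebras are known to have finite index (see \cite{CP1996}). We show that the composite of our two embeddings is close enough to being localized for the same conclusion to hold.

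Put $W=\Uopp U^*=\oplus_nW_n$. Then $W\cC W^*\subseteq\Uopp\cCq\Uopp^*$ by (\ref{eqn:DN}). On $\cF_{n-1}$ we have $WL_iW^*=v_nL_i$, where $v_n=W_n(I\otimes W_{n-1})^*$ is unitary.

\begin{lem}\label{lem:v}
For $n\ge1$, we have $\|v_{n+1}-v_n\otimes I\|\le Cp^n$.
\end{lem}

\begin{proof}
Let $U_n'$ and $M_n'$ be the blocks of $\Uopp$ and $\Jq M\Jq$. Then
\[
U_n'=(U_{n-1}'\otimes I)(M_n')^{1/2},\qquad v_n=U_n'M_n^{-1/2}(I\otimes U_{n-1}')^{-1}.
\]
Hence $v_{n+1}-v_n\otimes I=(U_n'\otimes I)\,Z\,(I\otimes U_{n-1}'\otimes I)^{-1}$, where
\[
Z=(M_{n+1}')^{1/2}M_{n+1}^{-1/2}\bigl(I\otimes(M_n')^{-1/2}\bigr)-M_n^{-1/2}\otimes I.
\]
By (\ref{eqn:one-letter}), it suffices to bound $Z$ on $\cFq_{n+1}$. By Corollary \ref{cor:cut}(2) and its reflection, $Z$ is within $Cp^n$ of
\[
[(M_{n+1}')^{1/2},M_{n+1}^{-1/2}]\,(M_{n+1}')^{-1/2}.
\]
Equation (\ref{eqn:commutator}) gives $\|[M_{n+1}',M_{n+1}]\|\le Cp^n$. Cauchy's formula, applied to each operator in turn, gives the same bound for the commutator of their powers.
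\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}(1)]
The operators $S_i=\pi(L_i)$ satisfy the Cuntz relations. Identify $B(\cF_n)$ with $\cR_n=\operatorname{span}\{S_\mu S_\nu^*:|\mu|=|\nu|=n\}$. These algebras generate the fixed point algebra $\cR$ of the gauge action on $\cN$, which is the hyperfinite $\mathrm{II}_1$ factor. By Lemma \ref{lem:v}, the $v_k\in\cR_k$ converge to a unitary $v$, with $\|v-v_k\|\le Cp^k$ and $\pi(WL_iW^*)=vS_i$. Let $\cP_0\subseteq\cP^{(q)}$ be the von Neumann algebra generated by the $vS_i$. It suffices to show that $\cN$ is finitely generated over $\cP_0$.

Put $\lambda(x)=\sum_iS_ixS_i^*$ and $u_n=v\lambda(v)\cdots\lambda^{n-1}(v)$. The words of length $n$ in the $vS_i$ are the operators $u_nS_\mu$. So $\cQ:=\cP_0\cap\cR$ is the subfactor generated by the increasing sequence $u_n\cR_nu_n^*$. There is a $k$, independent of $n$, such that $u_n$ is within $1/4$ in norm of the unitary
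\[
v_{n+k}\lambda(v_{n+k-1})\cdots\lambda^{n-1}(v_{k+1})\in\cR_{n+k}.
\]
Hence, in $L^2(\cR)$, every $x\in\cR_n$ is within $\frac12\|x\|_2$ of $u_n\cR_{n+k}u_n^*$.

Let $e_n$ be the projection of $L^2(\cR)$ onto the closed right $\cQ$-module generated by $u_n\cR_{n+k}u_n^*$. This module has $d^{2k}$ generators. So $\Tr(e_n)\le d^{2k}$, where $\Tr$ is the canonical trace on the commutant of the right action of $\cQ$. By the last paragraph, a weak cluster point $e$ of $(e_n)$ satisfies $e\ge\frac34I$. Since $\Tr$ is lower semicontinuous,
\[
[\cR:\cQ]=\Tr(I)\le\tfrac43d^{2k}.
\]

Let $\mathbb E:\cN\to\cP_0$ be the state-preserving expectation. It commutes with the gauge action, so it restricts to the trace-preserving expectation $\cR\to\cQ$. By \cite{PP1986}, there are finitely many $b_i\in\cR$ such that $x=\sum_ib_i\mathbb E(b_i^*x)$ for all $x\in\cR$. The elements of $\cN$ which satisfy this identity form a $\sigma$-weakly closed right $\cP_0$-module containing $\cR$. If $x$ has gauge degree $m\ge0$, then $x=\bigl(x(vS_1)^{*m}\bigr)(vS_1)^m$. If $x$ has degree $-m<0$, then $x=\sum_{|\mu|=m}(xu_mS_\mu)(u_mS_\mu)^*$. So this module contains every homogeneous element, and hence equals $\cN$.
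\end{proof}

\subsection{Strong density}

The advantage of $\|\cdot\|_2$ over the operator norm is that $\|\Delta_n\|_2^2=\tr(\Delta_n^2)$ is analytic in $q$. Consider the generating function
\[
f(q,z)=\sum_{n\ge1}\|\Delta_n(q)\|_2^2\,z^n.
\]
For each $q\in(-1,1)$ its coefficients are bounded, so it converges for $|z|<1$.

\begin{prop}\label{prop:meromorphic}
Let $q_0\in(-1,1)$. There are a complex disc $D$ centred at $q_0$, a number $r>1$, and holomorphic functions $g,h$ on $D\times\{|z|<r\}$ such that $h(q,0)=1$ for $q\in D$, and
\[
h(q,z)f(q,z)=g(q,z)\qquad(q\in D\cap\mathbb R,\ |z|<1).
\]
\end{prop}

\begin{proof}
In this proof, all norms of sequences are those belonging to $q_0$, and $\beta>1$ satisfies $\beta|q_0|<1$.

We first make the transfer map depend holomorphically on $q$. Let $\cA_s$ be the Banach space of scalar sequences with finite norm $|x_0|+|x|_s$. By Corollary \ref{cor:cut}, $\sup_k\|x_k\|_s\le C\|x\|_{\cA_s}$. For termwise products and inverses we have
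\begin{align*}
\partial_k(xy)&=(\partial_kx)y_k+(x_{k-1}\otimes I)\partial_ky,\\
\partial_k(x^{-1})&=-x_k^{-1}(\partial_kx)(x_{k-1}^{-1}\otimes I).
\end{align*}
The first identity shows that $\cA_\infty$ is a Banach algebra in an equivalent norm, and that it acts boundedly on $\cA_2$ from both sides. The second shows that $x\in\cA_\infty$ is invertible in $\cA_\infty$ whenever $\sup_k\|x_k^{-1}\|<\infty$.

For complex $q$, define $m(q)=(1,M_1(q),M_2(q),\ldots)$ by (\ref{eqn:M}). Then $\partial_1m(q)=0$ and $\partial_{k+1}m(q)=q^kc_k$ for $k\ge1$. By (\ref{eqn:cycle}), $m$ is a holomorphic $\cA_\infty$-valued function on $\{|q|<1/\beta\}$. By (\ref{eqn:spectrum}), the spectrum of $m(q_0)$ in $\cA_\infty$ lies in $(0,\infty)$. So the principal powers $m(q)^{\pm1/2}$ are defined and holomorphic on a disc $D$ about $q_0$. For real $q\in D$ and $k\ge1$, their $k$th terms are the principal powers of the matrix $M_k(q)$. These are the positive powers on $\cFq_k$ used above.

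Let $\cV$ be the quotient of $\cA_2$ by the constants. It is a Hilbert space with norm $|\cdot|_2$. For $x\in\cA_2$, let $T_{ij}(q)x$ be the scalar sequence whose $k$th term is the $(i,j)$ entry, with respect to the first tensor factor, of
\[
\bigl(m(q)^{1/2}\,x\,m(q)^{-1/2}\bigr)_{k+1}.
\]
Shifting and taking an entry is bounded on $\cA_2$ by (\ref{eqn:one-letter}), and $T_{ij}(q)$ preserves the constants. We therefore get holomorphic maps $T_{ij}:D\to B(\cV)$. For real $q$, they are the entries of the transfer map $T=T(q)$ of Section 3.

On the projective tensor product $\cV\widehat\otimes\cV$, put
\[
\Theta(q)=\frac1d\sum_{i,j}T_{ij}(q)\otimes T_{ji}(q).
\]
For real $q$ we have
\begin{equation}\label{eqn:Theta}
\Theta(q)^n(x\otimes y)=d^{-n}\sum_{|\mu|=|\nu|=n}(T^nx)_{\mu\nu}\otimes(T^ny)_{\nu\mu}.
\end{equation}
Let $\omega$ be the bounded functional $\omega(x\otimes y)=\tr(\partial_1x\,\partial_1y)$, and let $w(q)=m(q)^{1/2}\otimes m(q)^{1/2}$. By (\ref{eqn:T-and-U}) and (\ref{eqn:Theta}), $\omega(\Theta(q)^nw(q))$ equals $\tr(\Delta_n(q)^2)$ for $n\ge1$, and it vanishes for $n=0$. Thus, for real $q\in D$ and small $z$,
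\begin{equation}\label{eqn:resolvent}
f(q,z)=\omega\bigl((I-z\Theta(q))^{-1}w(q)\bigr).
\end{equation}

We next continue this resolvent beyond the unit disc. At $q=q_0$, Equation (\ref{eqn:Theta}) and the Cauchy--Schwarz inequality give
\[
\|\Theta(q_0)^n(x\otimes y)\|\le|T^nx|_2\,|T^ny|_2.
\]
Let $\Pi_l$ be the finite rank orthogonal projection on $\cV$ which keeps the first $l$ increments, and let $\Pi=\Pi_l\otimes\Pi_l$. Since $I-\Pi=(I-\Pi_l)\otimes I+\Pi_l\otimes(I-\Pi_l)$, Lemma \ref{lem:transfer} gives $\|\Theta(q_0)^l(I-\Pi)\|\le C\beta^{-l}$. Fix $l$ large and shrink $D$, so that $\Psi(q):=\Theta(q)^l(I-\Pi)$ has norm less than $1/2$ on $D$.

Let $r=2^{1/l}$. On $D\times\{|z|<r\}$, the operator $B=z^l(I-z^l\Psi)^{-1}\Theta^l$ is holomorphic, and
\[
I-z^l\Theta^l=(I-z^l\Psi)(I-B\Pi).
\]
Let $h(q,z)$ be the determinant of $I-\Pi B\Pi$ on the range of $\Pi$. Then $h(q,0)=1$. Wherever $h\ne0$,
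\[
(I-z\Theta)^{-1}=\Bigl(\sum_{j=0}^{l-1}z^j\Theta^j\Bigr)\bigl(I+B(I-\Pi B\Pi)^{-1}\Pi\bigr)(I-z^l\Psi)^{-1}.
\]
By Cramer's rule, $h$ times the right-hand side of (\ref{eqn:resolvent}) extends to a holomorphic function $g$ on $D\times\{|z|<r\}$. For real $q$, the identity $hf=g$ holds for small $z$, and hence for $|z|<1$.
\end{proof}

\begin{cor}\label{cor:discrete}
Let $E$ be the set of $q\in(-1,1)$ for which $\|\Delta_n(q)\|_2$ does not decay exponentially. Then $E$ is disjoint from $[-3/5,3/5]$ and has no accumulation point in $(-1,1)$.
\end{cor}

\begin{proof}
The first assertion follows from Section 4. A point $q$ lies in $E$ exactly when $f(q,\cdot)$ has radius of convergence $1$. The coefficients are non-negative, so by Pringsheim's theorem this happens exactly when $z=1$ is a singular point.

Fix $q_0$, and take $D,g,h$ from Proposition \ref{prop:meromorphic}. A real $q\in D$ lies in $E$ if and only if $h(q,\cdot)$ vanishes at $z=1$ to higher order than $g(q,\cdot)$. The Taylor coefficients of $g$ and $h$ at $z=1$ are holomorphic in $q$. For each of $g$ and $h$, the first coefficient which is not identically zero, if there is one, has isolated zeros. So both orders of vanishing are constant on a punctured neighbourhood of $q_0$.

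Thus every point of $(-1,1)$ has a punctured neighbourhood which is either disjoint from $E$ or contained in $E$. The two kinds of points form disjoint open sets, and $0$ is of the first kind. By connectedness, every point is of the first kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}(2)]
Let $E$ be as in Corollary \ref{cor:discrete} and let $q\notin E$. Then Proposition \ref{prop:approx} applies with $s=2$. Conjugating by $J$ and using (\ref{eqn:state}), we see that $\pi(L_j)$ is a limit of elements of $\cP^{(q)}$ in the norm $\varphi(X^*X)^{1/2}$. The state-preserving expectation onto $\cP^{(q)}$ is contractive for this norm, and the state is faithful. So the expectation fixes $\pi(L_j)$, and $\cP^{(q)}=\cN$.

The same argument in $\cNq$ shows that the image of $M^{1/2}=U^*\rho U$ belongs to the von Neumann algebra generated by the image of $U^*\cC U$. Since $\Lq_i=M^{1/2}U^*L_iU$, that algebra is all of $\cNq$.

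Each embedding is therefore state-preserving with strongly dense range. So it induces a unitary between the two GNS spaces, and this unitary implements the required $*$-isomorphism.
\end{proof}

\begin{rem}
By Theorem \ref{thm:criterion}, the equalities in Theorem \ref{thm:main} persist on an open interval containing $[-3/5,3/5]$. Proposition \ref{prop:contraction} cannot give them for all $q$: the eigenvalues of $M_2$ are $1\pm q$, so $\alpha(q)\le1-p$, and its hypothesis fails for $p\ge2/3$. For $q\notin E$, what remains open is whether the decay of $\|\Delta_n\|_2$ also takes place in the operator norm.
\end{rem}

\end{document}
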